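\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Constancy results for polynomial and analytic families of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\UB}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\LB}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\MB}{\underline{\dim}_{\mathrm{MB}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
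\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $A_t\colon\R^n\to\R^m$, $t\in\R^k$, be linear maps depending polynomially on $t$, and let $B\subset\R^n$ be a bounded analytic set. We show that the Hausdorff, packing and box dimensions of $A_t(B)$ attain their suprema for almost every $t$, and we bound the dimension of the exceptional parameters. No non-degeneracy is assumed. The proof uses the Kakeya maximal inequality, recently obtained in all dimensions. Without that input, we prove constancy for a class of real-analytic families which contains all connected real-analytic families of lines or hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

A family of projections may lower the dimension of a set at every parameter, and yet lower it by the same amount at almost all of them. K. Falconer and J. Howroyd \cite{FH} found this behaviour in 1997, for packing dimension and the full Grassmannian $G(n,m)$. In 2012, K. F\"assler and T. Orponen \cite{FO} found it, for Hausdorff dimension as well, in the family of $m$-planes containing a fixed $l$-plane. They also showed that the almost sure value is the largest one in the family. They noted that constancy fails for general smooth families, and left open how far it extends.

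We show here that it extends to every family depending polynomially on its parameters. This covers rational families of planes and the orbits of all closed connected subgroups of $O(n)$. We also treat a class of transcendental families, including every connected real-analytic family in $\R^3$.

Most later work on small families asks when dimension is preserved. S. Gan, S. Guo and H. Wang \cite{GGW} proved Marstrand's theorem for the osculating $m$-planes of a non-degenerate curve, following results in $\R^3$ from \cite{KOV,PYZ,GGG}. A. Cohen, P. Shmerkin, H. Wang and D. Zakharov \cite{CSWZ} proved it for `spread-out' measures on the Grassmannian. The hypotheses of these theorems exclude the families in which Hausdorff dimension drops. Two other recent papers are closer to ours. Over $\mathbb{Q}_p$, Y. Lou \cite{Lo} showed that almost every evaluation of a set of polynomial curves has maximal Hausdorff dimension, and bounded the exceptional set. Over $\R$, A. Nadjimzadah \cite{Na} lifted Kakeya sets and maximal functions for polynomial curves to those for lines in a higher dimension. His lift is the algebraic step in our proof.

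Let us describe our families. For $t\in\R^k$, let $A_t$ be an $m\times n$ matrix whose entries are real polynomials in $t$, not all constant. Let $d_{ij}$ be the highest power of $t_j$ occurring in the $i$th row, and define the \emph{degree} of the family as
\[
d:=\max_{1\le j\le k}\ \sum_{i=1}^m d_{ij}.
\]
We assume nothing about the rank of $A_t$. If $V$ is the row space of $A_t$ and $\pi_V$ is the orthogonal projection onto $V$, then $A_t(B)$ and $\pi_V(B)$ are linearly equivalent. So our results concern orthogonal projections, and rational families are included by clearing denominators.

We write $\Hd$, $\Pd$, $\UB$ and $\LB$ for Hausdorff, packing, upper box and lower box dimension, and $\MB E:=\inf\{\sup_j\LB F_j : E\subset\bigcup_{j\in\mathbb{N}} F_j\}$. Scales $\delta\in(0,1)$ are dyadic, and $\calD_\delta$ denotes the dyadic cubes of side $\delta$ in the space at hand. For a finite measure $\nu$, put
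\[
S_\delta(\nu):=\sum_{Q\in\calD_\delta}\nu(Q)^q,\qquad q:=1+\frac1d .
\]
The theorems rest on the following inequality, which says that the projections of a measure are on average hardly more concentrated than any single one of them.

\begin{proposition}\label{p:moment}
Let $(A_t)$ be a polynomial family of degree $d$, and let $R\geq1$ and $\epsilon>0$. There is a constant $C$ such that
\[
\int_{[-R,R]^k}S_\delta(A_{t\sharp}\mu)\,dt\le C\delta^{-\epsilon}S_\delta(A_{t_0\sharp}\mu)
\]
for all $\delta$, all $t_0\in[-R,R]^k$ and all finite Borel measures $\mu$ on $B(0,1)$.
\end{proposition}

The exponent $q$ cannot be increased, as one sees by taking $A_t=t\cdot\mathrm{Id}$ on $\R^d$, $t_0=1$ and Lebesgue measure. Our main results are the next two theorems.

\begin{thm}\label{t:H}
Let $(A_t)_{t\in\R^k}$ be a polynomial family of degree $d$, let $B\subset\R^n$ be a non-empty analytic set, and write $\m:=\sup_t\Hd A_t(B)$. Then
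\[
\Hd\{t:\Hd A_t(B)<\sigma\}\le\max\Big\{0,\,k-\frac{\m-\sigma}{d}\Big\},\qquad 0<\sigma<\m.
\]
In particular, $\Hd A_t(B)=\m$ for almost every $t$.
\end{thm}

\begin{thm}\label{t:P}
Let $(A_t)$ and $B$ be as above, with $B$ bounded. Let $\Dim$ be $\UB$ or $\Pd$, and write $\m:=\sup_t\Dim A_t(B)$. Then
\[
\MB\{t:\Dim A_t(B)<\sigma\}\le\max\Big\{0,\,k-\frac{\m-\sigma}{d}\Big\},\qquad 0<\sigma<\m.
\]
In particular, $\{t:\Dim A_t(B)\ne\m\}$ is null and meagre. For $\Dim=\LB$, the same bound holds with $\Hd$ in place of $\MB$.
\end{thm}

The families of \cite{FO} have degree one. Indeed, any two of their planes lie in a chart in which the planes are the row spaces of
\[
\begin{pmatrix}(\mathrm{Id}_{m-l}\ \ T)\,g&0\\0&\mathrm{Id}_l\end{pmatrix}.
\]
Here $g\in GL(n-l)$ is fixed, and the parameters are the entries of $T$. Thus the case $d=1$ recovers the results of \cite{FO}, including the exceptional set bounds in their proofs, and adds such a bound for Hausdorff dimension.

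We say that a family of linear maps, indexed by a manifold, has the \emph{constancy property} if, for every non-empty bounded analytic set $B$ and each of the four dimensions above, the dimension of the image of $B$ equals its supremum over the family at almost every parameter.

\begin{cor}\label{c:groups}
Let $\Gamma\subset O(n)$ be a closed connected subgroup, and let $V\in G(n,m)$. Then $(\pi_{gV})_{g\in\Gamma}$ has the constancy property.
\end{cor}

The families of \cite{FO} correspond to $\Gamma=SO(n-l)$. The results above use the following external theorem.

\begin{thm}[Kakeya maximal inequality]\label{t:K}
Let $d\geq1$, $q=1+1/d$ and $\epsilon>0$. If $T_1,T_2,\ldots\subset\R^{d+1}$ are the $\delta$-neighbourhoods of unit segments with $\delta$-separated directions, and $a_i\geq0$, then
\[
\int\Big(\sum_i a_i\chi_{T_i}\Big)^q\le C_{d,\epsilon}\,\delta^{d-\epsilon}\sum_i a_i^q.
\]
\end{thm}

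For $d=1$ this is due to C\'ordoba \cite{Co}. For general $d$ it follows from Sogge's local smoothing conjecture, by way of the Bochner--Riesz and restriction conjectures; see \cite{Ta}, \cite{Bo} and \cite[Chapter 22]{Ma}. Local smoothing was proved in all dimensions in a recent manuscript of OpenAI \cite{OA}; for an exposition see \cite[Theorem 1.1]{Wa}. We use this result as a black box. What we prove is that Theorem \ref{t:K} for a given $d$ implies Proposition \ref{p:moment} and Theorems \ref{t:H} and \ref{t:P} for that $d$. An input of this depth is unavoidable, since Theorem \ref{t:H} implies the Kakeya set conjecture in $\R^{d+1}$ (Remark \ref{r:Kakeya}).

Our last theorem does not depend on Theorem \ref{t:K}. A tangent vector to $G(n,m)$ at $V$ is a linear map $V\to V^\perp$, and so has a rank.

\begin{thm}\label{t:A}
Let $M$ be a connected real-analytic manifold, and let $V\colon M\to G(n,m)$ be real-analytic. Suppose that near each point of $M$ there is a frame of real-analytic vector fields $X_1,\ldots,X_k$ such that every $dV(X_j)$ has rank at most one at every point. Then $(\pi_{V(p)})_{p\in M}$ has the constancy property. In particular, this holds for every real-analytic $V$ if $m=1$ or $m=n-1$.
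\end{thm}

In Corollary \ref{c:groups} and Theorem \ref{t:A}, the exceptional sets for $\UB$ and $\Pd$ are also meagre. One expects the constancy property to hold for \emph{every} connected real-analytic family, and we have not been able to prove this. The first cases we miss are the curves in $G(4,2)$ which have derivative of rank two and are not arcs of rational curves. Nor do we claim that the bounds in Theorems \ref{t:H} and \ref{t:P} are sharp.

\begin{remark}
Since $\Hd$ and $\Pd$ are countably stable, the statements about them extend from bounded to unbounded sets. After a dilation, we may always assume that $B\subset B(0,1)$.
\end{remark}

Below, $N(F,\delta)$ is the number of cubes in $\calD_\delta$ meeting $F$. We write $a\lesssim b$ if $a\le Cb$, with $C$ independent of $\delta$ and of the measures involved, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Acknowledgements}

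Two ideas come from \cite{FO}: pulling back a measure from a nearly maximal projection, and slicing along the coordinates which do not move. The reduction of packing dimension to upper box dimension is a variant of the one in \cite{FO,Or}. The construction in Lemma \ref{l:lift} is that of \cite[Proposition 2.4(ii)]{Na}, adapted to measures and to rows of different degrees.

\section{Proof for the Hausdorff dimension}

We begin with Proposition \ref{p:moment}. For a measure $\nu$ on $\R^m$ we have
\begin{equation}\label{e:S}
S_\delta(\nu)\asymp\delta^{-m}\int\nu(B(y,\delta))^q\,dy.
\end{equation}
Moreover, $S_\delta(\nu)$ changes by at most a bounded factor if mass is moved by $O(\delta)$, or by an invertible linear map which is bounded together with its inverse.

The plan is as follows. For the family $(c,v)\mapsto c+uv$, with $t_0$ at infinity, the proposition is a restatement of Theorem \ref{t:K}. A polynomial family in one variable is a quotient of this family, after we add some uniformly distributed coordinates. Several variables are then handled one at a time.

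\begin{lemma}\label{l:lines}
Let $\lambda$ be a finite Borel measure on $\{(c,v)\in\R^d\times\R^d:|c|,|v|\le R\}$. Let $\lambda_u$ and $\lambda_\infty$ be its images under $(c,v)\mapsto c+uv$ and $(c,v)\mapsto v$. Then
\[
\int_1^2S_\delta(\lambda_u)\,du\lesssim_{d,R,\epsilon}\delta^{-\epsilon}S_\delta(\lambda_\infty).
\]
\end{lemma}

\begin{proof}
Put $T(c,v):=\{(u,w):1\le u\le2,\ |w-c-uv|\le\delta\}$. By \eqref{e:S}, the left side is comparable to
\[
\delta^{-d}\int_{\R^{d+1}}\Big(\int\chi_{T(c,v)}\,d\lambda(c,v)\Big)^q.
\]
For each $Q\in\calD_\delta$ with $a_Q:=\lambda_\infty(Q)>0$, choose $(c_Q,v_Q)$ at random according to the normalised restriction of $\lambda$ to $\{v\in Q\}$. The inner integral is the expectation of $\sum_Qa_Q\chi_{T(c_Q,v_Q)}$. By Jensen's inequality, it suffices to bound the integral of the $q$th power of this sum for each outcome. The cubes $Q$ fall into $O(1)$ classes, within which the directions of the vectors $(1,v_Q)$ are $\delta$-separated. Each $T(c_Q,v_Q)$ is covered by $O(1)$ parallel tubes of the kind in Theorem \ref{t:K}. That theorem gives the bound $\lesssim\delta^{d-\epsilon}\sum_Qa_Q^q$, as required.
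\end{proof}

\begin{lemma}\label{l:lift}
Let $e_1,\ldots,e_m\geq0$ be integers with sum $d$. Let $\mu$ be a finite Borel measure on $B(0,1)$, and let $a_{ij}$ be Borel functions on $B(0,1)$ bounded by $R$. Put
\[
p_u(x):=\Big(\sum_{j=0}^{e_i}a_{ij}(x)u^{e_i-j}\Big)_{i=1}^m,\qquad p_\infty(x):=(a_{i0}(x))_{i=1}^m.
\]
Then $\int_1^2S_\delta(p_{u\sharp}\mu)\,du\lesssim_{d,R,\epsilon}\delta^{-\epsilon}S_\delta(p_{\infty\sharp}\mu)$.
\end{lemma}

\begin{proof}
The coordinates with $e_i=0$ are the same for $p_u$ and $p_\infty$. Split $\mu$ according to the dyadic $\delta$-cube containing these coordinates. This splits both sides into the corresponding expressions for the remaining coordinates. So we may assume that all $e_i\geq1$.

Index the coordinates of $\R^d$ by the pairs $(i,j)$ with $1\le j\le e_i$. Given $x$ and $y=(y_{ij})_{2\le j\le e_i}\in[0,1)^{d-m}$, define $c,v\in\R^d$ by
\[
v_{i1}:=a_{i0}(x),\qquad v_{ij}:=y_{ij}\quad(j\geq2),\qquad c_{ij}:=a_{ij}(x)-v_{i,j+1},
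\]
with the convention $v_{i,e_i+1}=0$. Let $\lambda$ be the image of $\mu\times\mathcal{L}^{d-m}|_{[0,1)^{d-m}}$ under $(x,y)\mapsto(c,v)$. Up to the order of coordinates, $\lambda_\infty$ is the product of $p_{\infty\sharp}\mu$ and Lebesgue measure on the unit cube. Hence
\begin{equation}\label{e:infty}
S_\delta(\lambda_\infty)=\delta^{(d-m)(q-1)}S_\delta(p_{\infty\sharp}\mu).
\end{equation}

Define $\Theta_u\colon\R^d\to\R^m$ by $\Theta_u(w)_i:=\sum_{j=1}^{e_i}u^{e_i-j}w_{ij}$. The terms involving $v$ telescope:
\[
\Theta_u(c+uv)_i=\sum_{j=1}^{e_i}a_{ij}(x)u^{e_i-j}+v_{i1}u^{e_i}=p_u(x)_i.
\]
Thus $\Theta_{u\sharp}\lambda_u=p_{u\sharp}\mu$. For $u\in[1,2]$ the maps $\Theta_u$ are uniformly bounded, and the coefficient of $w_{i,e_i}$ in $\Theta_u(w)_i$ is $1$. Therefore the preimage of a $\delta$-cube meets $\lesssim\delta^{-(d-m)}$ of the $\delta$-cubes which meet the bounded set $\spt\lambda_u$, and each $\delta$-cube in $\R^d$ meets $O(1)$ such preimages. H\"older's inequality gives
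\[
S_\delta(p_{u\sharp}\mu)\lesssim\delta^{-(d-m)(q-1)}S_\delta(\lambda_u).
\]
Integrate in $u$, and apply Lemma \ref{l:lines} and \eqref{e:infty}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:moment}]
First let $k=1$, and suppose that the degrees of the rows are at most $e_1,\ldots,e_m$, where $\sum_i e_i=d$. The set $[-R,R]\setminus\{t_0\}$ is covered by the intervals $\{t_0+r/u:1\le u\le2\}$ with $r=\pm2^{1-h}R$, $h=0,1,\ldots$ For each such $r$, put
\[
p_u(x)_i:=u^{e_i}\,(A_{t_0+r/u}\,x)_i.
\]
This is a polynomial in $u$ of degree at most $e_i$, with coefficients bounded independently of $r$. The coefficient of $u^{e_i}$ is $(A_{t_0}x)_i$. For $u\in[1,2]$ we have $S_\delta(p_{u\sharp}\mu)\asymp S_\delta(A_{t_0+r/u\,\sharp}\mu)$, and $|dt|\le|r|\,du$. By Lemma \ref{l:lift}, the interval corresponding to $r$ contributes $\lesssim|r|\delta^{-\epsilon}S_\delta(A_{t_0\sharp}\mu)$. Summing over $r$ proves the case $k=1$. The constant depends on the family only through $m,n,d$ and a bound for the coefficients.

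For general $k$, apply this case in the variable $t_k$, with the others frozen in $[-R,R]$. This removes the integration in $t_k$ and replaces $t_k$ by the $k$th coordinate of $t_0$. Repeat for $t_{k-1},\ldots,t_1$, using $\epsilon/k$ at each step.
\end{proof}

The remaining arguments need only a single-scale consequence of the proposition. We isolate it, since it will be verified by other means in Section \ref{s:analytic}.

\begin{definition}\label{d:est}
Let $K\subset\R^k$ be compact, and let $A_*$ and $A_t$, $t\in K$, be linear maps $\R^n\to\R^m$. Let $0<\sigma<s$ and $\alpha>0$. We say that the \emph{$(s,\sigma,\alpha)$-estimate} holds if there is $\eta>0$ with the following property for all small $\delta$. Suppose that $\mu$ is a Borel measure on $B(0,1)$ of mass at most $1$, and that
\begin{equation}\label{e:small}
A_{*\sharp}\mu(Q)\le\delta^s,\qquad Q\in\calD_\delta.
\end{equation}
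Let $E(\mu,\delta)$ be the set of $t\in K$ for which some union $F$ of at most $\delta^{-\sigma}$ cubes of $\calD_\delta$ satisfies $A_{t\sharp}\mu(F)\geq\delta^\eta$. Then $N(E(\mu,\delta),\delta)\le\delta^{-\alpha}$.
\end{definition}

\begin{lemma}\label{l:poly}
For a polynomial family of degree $d$, a compact set $K\subset\R^k$ and $A_*=A_{t_0}$, the $(s,\sigma,\alpha)$-estimate holds whenever $\alpha>\max\{0,k-(s-\sigma)/d\}$.
\end{lemma}

\begin{proof}
By \eqref{e:small}, $S_\delta(A_{*\sharp}\mu)\le\delta^{s/d}$. If $t\in E(\mu,\delta)$, then H\"older's inequality gives $S_\delta(A_{t\sharp}\mu)\geq\delta^{q\eta+\sigma/d}$. Since $t\mapsto A_t$ is locally Lipschitz, the same bound holds, up to a constant, throughout the $\delta$-cube containing $t$. Proposition \ref{p:moment}, with $R$ large, yields
\[
N(E(\mu,\delta),\delta)\lesssim\delta^{-k+(s-\sigma)/d-\epsilon-q\eta}.
\]
Choose $\epsilon$ and $\eta$ small.
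\end{proof}

We will pull measures back using Lubin's theorem \cite[Corollary 6]{Lu}. Combined with inner regularity, it gives the following.

\begin{lemma}\label{l:Lubin}
Let $B$ be analytic, let $A$ be linear, and let $\nu\neq0$ be a finite Borel measure with compact support in $A(B)$. Then there is a Borel measure $\mu\neq0$ with compact support in $B$ such that $A_\sharp\mu\le\nu$.
\end{lemma}

\begin{lemma}\label{l:H}
Assume the $(s,\sigma,\alpha)$-estimate. If $B\subset B(0,1)$ is analytic and $\Hd A_*(B)>s$, then $\Hd\{t\in K:\Hd A_t(B)<\sigma\}\le\alpha$.
\end{lemma}

\begin{proof}
Frostman's lemma and Lemma \ref{l:Lubin} give a measure $\mu\ne0$ of mass at most $1$, with compact support in $B$, which satisfies \eqref{e:small} for every $\delta$. Suppose that $\Hd A_t(B)<\sigma$, and let $j_0$ be so large that $\sum_{j\geq j_0}2^{-j\eta}<\mu(\R^n)$. Cover $A_t(B)$ by dyadic cubes of side at most $2^{-j_0}$, such that the $\sigma$th powers of the sides sum to at most $1$. Let $F_j$ be the union of the cubes of side $2^{-j}$; there are at most $2^{j\sigma}$ of them. Since
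\[
\sum_{j\geq j_0}A_{t\sharp}\mu(F_j)\geq\mu(\R^n),
\]
we have $t\in E(\mu,2^{-j})$ for some $j\geq j_0$. The set in the lemma is therefore contained in $\limsup_jE(\mu,2^{-j})$. The latter has zero $\mathcal{H}^\beta$-measure for every $\beta>\alpha$, because $\sum_j2^{j\alpha}2^{-j\beta}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:H}]
Let $\sigma<s<\m$, and choose $t_0$ with $\Hd A_{t_0}(B)>s$. Lemmas \ref{l:poly} and \ref{l:H}, applied to an exhaustion of $\R^k$ by compact sets, give
\[
\Hd\{t:\Hd A_t(B)<\sigma\}\le\max\{0,k-(s-\sigma)/d\}.
\]
Let $s\nearrow\m$. The resulting bound is smaller than $k$, so the almost sure statement follows on letting $\sigma\nearrow\m$ along a sequence.
\end{proof}

\begin{remark}\label{r:Kakeya}
Let $Y\subset\R\times\R^d$ be a compact set containing a unit segment in every direction. There are $R\geq1$ and a non-degenerate compact interval $J\not\ni0$ such that the compact set
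\[
B:=\{(c,v):|c|,|v|\le R,\ (u,c+uv)\in Y\text{ for all }u\in J\}
\]
has a $v$-projection of positive measure. The family $A_t(c,v)=v+tc$ has degree $d$, and $\Hd A_0(B)=d$. For $u\in J$, the slice of $Y$ above $u$ contains a dilate of $A_{1/u}(B)$. By Theorem \ref{t:H}, almost all of these slices have dimension $d$, and hence $\Hd Y=d+1$.
\end{remark}

\section{Proofs for box and packing dimensions}

For box dimensions we apply Definition \ref{d:est} to a counting measure chosen separately at each scale. Packing dimension is then reduced to the upper box dimension of countably many subsets.

\subsection{Proof of Theorem \ref{t:P} for box dimensions}

\begin{lemma}\label{l:B}
Assume the $(s,\sigma,\alpha)$-estimate, and let $B\subset B(0,1)$.
\begin{enumerate}
\item[(a)] If $\UB A_*(B)>s$, then $\MB\{t\in K:\UB A_t(B)<\sigma\}\le\alpha$.
\item[(b)] If $\LB A_*(B)>s$, then $\Hd\{t\in K:\LB A_t(B)<\sigma\}\le\alpha$.
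\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_j:=\{t\in K:N(A_t(B),2^{-j})\le2^{j\sigma}\}$. Suppose that $\delta=2^{-j}$ is small and $N(A_*(B),\delta)\geq\delta^{-s}$. Choose one point of $B\cap A_*^{-1}(Q)$ for each $Q\in\calD_\delta$ meeting $A_*(B)$, and let $\mu$ be the uniform probability measure on these points. Then \eqref{e:small} holds, and $E_j\subset E(\mu,\delta)$. Hence
\begin{equation}\label{e:Ej}
N(E_j,2^{-j})\le2^{j\alpha}.
\end{equation}
In case (a), \eqref{e:Ej} holds for infinitely many $j$. So each set $\bigcap_{j\geq i}E_j$ has lower box dimension at most $\alpha$, and these sets cover the exceptional set. In case (b), \eqref{e:Ej} holds for all large $j$, and the exceptional set lies in $\limsup_jE_j$. We conclude as in Lemma \ref{l:H}.
\end{proof}

The bounds for $\UB$ and $\LB$ in Theorem \ref{t:P} follow from Lemmas \ref{l:poly} and \ref{l:B}, exactly as in the proof of Theorem \ref{t:H}. A set $E\subset\R^k$ with $\MB E<k$ is covered by countably many closed null sets, so it is null and meagre.

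\subsection{Proof of Theorem \ref{t:P} for packing dimension}

\begin{lemma}\label{l:P}
Let $B$ be a bounded analytic set with $\Pd A_*(B)>s>0$. There are compact sets $B_1,B_2,\ldots\subset B$ such that $\UB A_*(B_i)>s$ for all $i$, and
\[
\Pd A(B)\geq\inf_i\UB A(B_i)\qquad\text{for every linear map }A.
\]
\end{lemma}

\begin{proof}
Let $s<s'<\Pd A_*(B)$. By the theorem of Joyce and Preiss \cite{JP}, $A_*(B)$ has a compact subset of positive and finite packing measure $\mathcal{P}^{s'}$. Let $\nu$ be the restriction of $\mathcal{P}^{s'}$ to this subset, and take $\mu$ from Lemma \ref{l:Lubin}. Let $B_i:=\spt\mu\cap\overline{U_i}$, where $U_i$ runs over the open balls with rational centre and radius which meet $\spt\mu$. Then $\mathcal{P}^{s'}(A_*(B_i))\geq\mu(B_i)>0$, so $\UB A_*(B_i)\geq s'$.

If $\Pd A(B)<\sigma$, cover $A(B)$ by countably many closed sets $F_j$ with $\UB F_j<\sigma$. By Baire's theorem, some $\spt\mu\cap A^{-1}(F_j)$ has non-empty interior relative to $\spt\mu$. It then contains some $B_i$, and $\UB A(B_i)<\sigma$.
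\end{proof}

With these sets,
\begin{equation}\label{e:PB}
\{t:\Pd A_t(B)<\sigma\}\subset\bigcup_i\{t:\UB A_t(B_i)<\sigma\}.
\end{equation}
Since $\MB$ is countably stable, Lemma \ref{l:B}(a) remains true with $\Pd$ in place of $\UB$, provided that $B$ is analytic. Together with Lemma \ref{l:poly}, this completes the proof of Theorem \ref{t:P}.

\section{Proofs for orbits and real-analytic families}\label{s:analytic}

\subsection{Proof of Corollary \ref{c:groups}}

We first observe that constancy is a local property.

\begin{lemma}\label{l:local}
Let $M$ be a connected manifold, and let $V\colon M\to G(n,m)$ be continuous. If $(\pi_{V(p)})$ has the constancy property over an open neighbourhood of each point, then it has this property over $M$. In that case, the exceptional sets for $\UB$ and $\Pd$ are meagre.
\end{lemma}

\begin{proof}
Fix $B$ and one of the dimensions. The almost sure values on two overlapping neighbourhoods agree. By connectedness they all agree, and the common value is at least the value at any point.

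Let $P_j(p)$ be the largest number of points in $\pi_{V(p)}(B)$ with mutual distances greater than $2^{-j}$. This function is lower semicontinuous. If $\m$ is the supremum for $\UB$, the set where $\m$ is attained equals
\[
\bigcap_{s<\m,\ s\in\mathbb{Q}}\ \bigcap_i\ \bigcup_{j\geq i}\{p:P_j(p)>2^{js}\}.
\]
This is a $G_\delta$ set of full measure, so its complement is meagre. For $\Pd$, use \eqref{e:PB}.
\end{proof}

To prove the corollary, note that the elements $X$ with $\exp(2\pi X)=\mathrm{Id}$ span the Lie algebra of every maximal torus of $\Gamma$, and hence that of $\Gamma$. Choose a basis $X_1,\ldots,X_k$ consisting of such elements. Each $\exp(\theta X_j)$ is a trigonometric polynomial in $\theta$. Therefore
\[
\Phi(t):=\prod_{j=1}^k\exp\big(2\arctan(t_j)X_j\big)
\]
becomes polynomial in $t$ after multiplication by a positive scalar function. For $g_0\in\Gamma$, the map $t\mapsto g=g_0\Phi(t)^{-1}$ is a chart near $t=0$, and $\pi_{gV}(B)$ is congruent to $\pi_V\Phi(t)g_0^{-1}(B)$. Theorems \ref{t:H} and \ref{t:P} give the constancy property near $g_0$, and Lemma \ref{l:local} finishes the proof.

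\subsection{Curves of rank one}

A curve of planes whose derivative has rank one consists of the osculating planes of a curve, joined to a fixed subspace (Appendix \ref{a:curves}). We will slice along the fixed subspace. On short parameter intervals, Taylor expansion then reduces matters to the moment curve in a space of large dimension. The point is that the loss from rescaling these intervals does not depend on that dimension.

Fix integers $1\le r<D$. For $z\in\R^D$, let $p_z(\tau):=\sum_{i=0}^{D-1}z_i\tau^i/i!$, and define
\[
j_\tau(z):=\big(p_z(\tau),p_z'(\tau),\ldots,p_z^{(r-1)}(\tau)\big).
\]
The row space $O_\tau$ of $j_\tau$ is the $r$th osculating space of the moment curve. Let $\Lambda$ be a $\delta$-net of $[-1,1]$. For each $\tau\in\Lambda$, tile $\R^D$ by boxes having $r$ sides of length $\delta$ parallel to $O_\tau$, and $D-r$ sides of length $1$.

\begin{thm}[{\cite[Theorem 2.1]{GGW}}]\label{t:GGW}
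Let $0<a<r$ and $\zeta>0$. Let $\nu$ be a measure on $B(0,1)\subset\R^D$ with $\nu(B(z,\varrho))\le b\varrho^a$ for all $z$ and all $\varrho>0$. If $\mathbb{W}$ is a collection of boxes from these tilings, and each point of $\spt\nu$ lies in at least $\delta^{\zeta-1}$ of them, then
\[
\card\mathbb{W}\gtrsim_{D,a,\zeta}b^{-1}\nu(\R^D)\,\delta^{-1-a+C_D\sqrt\zeta}.
\]
\end{thm}

We need a version which can be summed over slices.

\begin{lemma}\label{l:add}
For $0<\kappa<1$ there is $0<\zeta\le\kappa$ such that the following holds for small $\delta$. Let $\nu$ be a measure on $B(0,1/2)\subset\R^D$ with $\nu(B(z,\varrho))\le b\varrho^r$ for all $z$ and all $\varrho\geq\delta$. If $F_\tau\subset\R^r$, $\tau\in\Lambda$, are unions of cubes of $\calD_\delta$, then
\[
\sum_{\tau\in\Lambda}\nu(j_\tau^{-1}F_\tau)\le\delta^{\zeta-1}\nu(\R^D)+b\,\delta^{r-\kappa}\sum_{\tau\in\Lambda}N(F_\tau,\delta).
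\]
\end{lemma}

\begin{proof}
Take $a=r-\kappa/3$, and choose $\zeta\le\kappa$ with $C_D\sqrt\zeta\le\kappa/3$. Let $Y$ be the set of points in $B(0,1/2)$ lying in at least $\delta^{\zeta-1}$ of the sets $j_\tau^{-1}F_\tau$. The left side is at most $\delta^{\zeta-1}\nu(\R^D)+\nu(Y)\card\Lambda$.

Convolve $\nu|_Y$ with normalised Lebesgue measure on $B(0,\delta)$. The resulting measure gives mass $\lesssim b\varrho^a$ to every ball of radius $\varrho>0$. For each $\tau$, put into $\mathbb{W}$ the boxes which meet the $2\delta$-neighbourhood of $B(0,1/2)\cap j_\tau^{-1}F_\tau$. There are $\lesssim N(F_\tau,\delta)$ of them. Theorem \ref{t:GGW} applies to the convolved measure and gives
\[
\nu(Y)\card\Lambda\lesssim b\,\delta^{r-2\kappa/3}\sum_\tau N(F_\tau,\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:curves}
Let $I$ be an open interval, and let $V\colon I\to G(n,m)$ be real-analytic, with derivative of rank at most one. Then $(\pi_{V(t)})_{t\in I}$ has the constancy property.
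\end{proposition}

\begin{proof}
We may assume that $V$ is not constant. Take $W,H,r$ and $\gamma$ from Lemma \ref{l:normal}. Write $x_W\in W\cong\R^{m-r}$ and $x_H\in H$ for the orthogonal projections of $x$, and put $f_x(t):=\langle x,\gamma(t)\rangle$. Let $K\subset I$ be a compact interval on which the Wronskian of $\gamma$ does not vanish. Countably many such intervals cover almost all of $I$. For $t\in K$, the map
\[
A_tx:=\big(x_W,f_x(t),f_x'(t),\ldots,f_x^{(r-1)}(t)\big)
\]
has row space $V(t)$. Let $A_*x:=(x_W,Lx_H)$, where $L\colon H\to\R^r$ is any linear map. Every plane $V(t_0)$, $t_0\in I$, is the row space of such a map. By Lemmas \ref{l:H}, \ref{l:B} and \ref{l:P}, it suffices to prove that for all $0<\sigma<s$ the $(s,\sigma,\alpha)$-estimate holds with some $\alpha<1$.

Set $\kappa:=\min\{1,s-\sigma\}/4$ and $\theta:=\kappa/n^2$. Fix an integer $D\geq\max\{n,1/\theta\}$, take $\zeta$ from Lemma \ref{l:add}, and put $\eta:=\zeta/2$. Let $\mu$ satisfy the assumptions of Definition \ref{d:est}, and write $E:=E(\mu,\delta)$ and $\rho:=\delta^\theta$. Cover $K$ by $O(1/\rho)$ intervals $J=[t_J-\rho,t_J+\rho]$ with $t_J\in K$, and fix one of them. Define
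\[
z(x):=c\,\big(\rho^if_x^{(i)}(t_J)\big)_{i=0}^{D-1},
\]
where the constant $0<c<1$ is so small that $|z(x)|\le1/2$ on $B(0,1)$. Since $\rho^D\le\delta$, Taylor's theorem gives
\begin{equation}\label{e:Taylor}
\big|p_{z(x)}^{(i)}(\tau)-c\rho^if_x^{(i)}(t_J+\rho\tau)\big|\lesssim\delta,\qquad |x|\le1,\ |\tau|\le1,\ 0\le i<r.
\end{equation}

The vector $z(x)$ is a linear function of $x_H$, and the non-vanishing of the Wronskian gives $|z(x)|\gtrsim\rho^n|x_H|$. For a dyadic $\delta$-cube $P\subset\R^{m-r}$, let $\nu_P$ be the image under $z$ of the restriction of $\mu$ to $\{x_W\in P\}$. If $z(x)$ lies in a given ball of radius $\varrho\geq\delta$, then $Lx_H$ lies in one of $\lesssim(\varrho\rho^{-n}/\delta)^r$ cubes of $\calD_\delta$. By \eqref{e:small}, the $\nu_P$-measure of that ball is therefore
\[
\lesssim\delta^s(\varrho\rho^{-n}/\delta)^r\le\delta^{s-r-\kappa}\varrho^r.
\]
So Lemma \ref{l:add} applies to each $\nu_P$, with $b\asymp\delta^{s-r-\kappa}$.

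Let $\Lambda_J$ consist of those $\tau\in\Lambda$ for which $t_J+\rho\tau$ is within $\delta$ of some $t\in E$. For such $\tau$ and $t$, \eqref{e:Taylor} shows that $(x_W,j_\tau z(x))$ is within $O(\delta)$ of the image of $A_tx$ under a fixed diagonal map of norm at most $1$. Hence there is a union $F_\tau$ of $\lesssim\delta^{-\sigma}$ dyadic $\delta$-cubes with
\[
\mu\{x:(x_W,j_\tau z(x))\in F_\tau\}\geq\delta^\eta.
\]
Put $F_\tau:=\emptyset$ for the other $\tau\in\Lambda$, and write $F_\tau=\bigcup_PP\times F_{\tau,P}$. Summing Lemma \ref{l:add} over $P$, and using $s-\sigma\geq4\kappa$, we obtain
\[
\delta^\eta\card\Lambda_J\le\sum_P\sum_{\tau\in\Lambda}\nu_P(j_\tau^{-1}F_{\tau,P})\le\delta^{\zeta-1}+C\delta^{2\kappa}\card\Lambda_J.
\]
Since $\eta<2\kappa$, the last term can be absorbed for small $\delta$. Thus $\card\Lambda_J\le2\delta^{\zeta/2-1}$.

The points $t_J+\rho\tau$, $\tau\in\Lambda$, form a $\rho\delta$-net of $J$. So $\card\Lambda_J\gtrsim\rho^{-1}N(E\cap J,\delta)$. Summing over $J$ gives $N(E,\delta)\lesssim\delta^{\zeta/2-1}$, and we may take $\alpha=1-\zeta/3$.
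\end{proof}

\begin{remark}
The map $L$ above was arbitrary. For the osculating $m$-planes of a non-degenerate real-analytic curve, we have $W=\{0\}$ and $H=\R^n$. The almost sure dimension is then the supremum over all of $G(n,m)$. By the case $d=1$ of Theorem \ref{t:P}, the almost sure packing dimension along the curve therefore equals the Falconer--Howroyd constant from \cite{FH}.
\end{remark}

\subsection{Proof of Theorem \ref{t:A}}

Fix $p\in M$, and let $\phi^j$ be the local flow of $X_j$. Put
\[
\Psi_{p_0}(u):=\phi^k_{u_k}\circ\cdots\circ\phi^1_{u_1}(p_0).
\]
By the inverse function theorem, there are $\epsilon>0$ and an open neighbourhood $\Omega$ of $p$ such that, for every $p_0\in\Omega$, the map $\Psi_{p_0}$ is defined on $(-\epsilon,\epsilon)^k$ and its image contains $\Omega$. By Lemma \ref{l:local}, it suffices to show, for each $p_0\in\Omega$, that the function $f(p'):=\Dim\pi_{V(p')}(B)$ is at least $f(p_0)$ almost everywhere on $\Omega$.

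We may assume that $f$ is Borel. For box dimensions this follows from the semicontinuity noted in Lemma \ref{l:local}. Packing dimension reduces to upper box dimension by Lemma \ref{l:P}. For Hausdorff dimension, Frostman's lemma and Lemma \ref{l:Lubin} let us replace $B$ by a compact subset, at an arbitrarily small loss in $f(p_0)$. For compact $B$, the Hausdorff contents of $\pi_{V(p')}(B)$ are upper semicontinuous in $p'$, so $f$ is Borel.

For fixed $u_1,\ldots,u_{j-1}$, Proposition \ref{p:curves} applies to the curve
\[
u_j\mapsto V(\Psi_{p_0}(u_1,\ldots,u_j,0,\ldots,0)).
\]
It shows that the value of $f$ at almost every $u_j$ is at least its value at $u_j=0$. By Fubini's theorem, applied for $j=1,\ldots,k$, we have $f(\Psi_{p_0}(u))\geq f(p_0)$ for almost every $u$. Since $\Psi_{p_0}$ maps null sets to null sets, the first assertion follows. If $m=1$ or $m=n-1$, every tangent vector of $G(n,m)$ has rank at most one, so any coordinate frame will do.

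\appendix

\section{Curves of rank one on the Grassmannian}\label{a:curves}

The following description is classical in projective differential geometry. We prove it in the form used above.

\begin{lemma}\label{l:normal}
Let $V\colon I\to G(n,m)$ be a non-constant real-analytic curve with derivative of rank at most one. There are orthogonal subspaces $W,H\subset\R^n$ with $W\subset V(t)\subset W\oplus H$ for all $t$, and a real-analytic curve $\gamma\colon I\to H$, with the following properties. Write $r:=m-\dim W$ and $h:=\dim H$. Then $1\le r<h$, the Wronskian $\det(\gamma,\ldots,\gamma^{(h-1)})$ has only isolated zeros, and away from them
\[
V(t)=W\oplus\spa\{\gamma(t),\ldots,\gamma^{(r-1)}(t)\}.
\]
\end{lemma}

\begin{proof}
Let $W:=\bigcap_tV(t)$ and $H:=W^\perp\cap\sum_tV(t)$. Since $V$ is not constant, $1\le r<h$. Identify $H$ with $\R^h$, and let $P(t)$ be the orthogonal projection of $H$ onto $V(t)\cap H$. Let $\calM$ be the field of quotients of real-analytic functions on $I$, and let $\mathbf{V}_0\subset\calM^h$ be the range of $P$. It has dimension $r$ over $\calM$. Inductively, let $\mathbf{V}_{i+1}$ be the kernel of the $\calM$-linear map
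\[
\partial_i\colon\mathbf{V}_i\to\calM^h/\mathbf{V}_i,\qquad v\mapsto v'+\mathbf{V}_i.
\]
The rank of $\partial_0$ is that of $P'P$, which is at most one by assumption. The image of $\partial_{i+1}$ lies in $\mathbf{V}_i/\mathbf{V}_{i+1}$, whose dimension is the rank of $\partial_i$. So every $\partial_i$ has rank at most one.

Suppose that $\partial_i=0$. The derivatives of the vectors in the reduced echelon basis of $\mathbf{V}_i$ then lie in $\mathbf{V}_i$ and have vanishing pivot entries, so they vanish. The basis vectors are thus constant, and lie in $W\cap H=\{0\}$. Hence $\mathbf{V}_i=\{0\}$. It follows that $\dim\mathbf{V}_i=r-i$ for $0\le i\le r$.

Choose a non-zero $\gamma\in\mathbf{V}_{r-1}$, and make it real-analytic by clearing denominators. If $i\geq1$ and $v\in\mathbf{V}_i\setminus\mathbf{V}_{i+1}$, then $v'\in\mathbf{V}_{i-1}\setminus\mathbf{V}_i$. Therefore $\gamma,\ldots,\gamma^{(r-1)}$ is a basis of $\mathbf{V}_0$. If $\gamma$ took values in a proper subspace of $H$, that subspace would contain every $V(t)\cap H$, contrary to the definition of $H$. So the components of $\gamma$ are linearly independent real-analytic functions, and their Wronskian is not identically zero. Where it does not vanish, the vectors $\gamma(t),\ldots,\gamma^{(r-1)}(t)\in V(t)\cap H$ are independent, and hence span $V(t)\cap H$.
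\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} \textsc{J. Bourgain}: \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), pp. 147--187
\bibitem{CSWZ} \textsc{A. Cohen, P. Shmerkin, H. Wang and D. Zakharov}: \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682
\bibitem{Co} \textsc{A. C\'ordoba}: \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), pp. 1--22
\bibitem{FH} \textsc{K. J. Falconer and J. Howroyd}: \emph{Packing dimensions of projections and dimension profiles}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), pp. 269--286
\bibitem{FO} \textsc{K. F\"assler and T. Orponen}: \emph{Constancy results for special families of projections}, arXiv:1208.1876
\bibitem{GGG} \textsc{S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and H. Wang}: \emph{On restricted projections to planes in $\R^3$}, arXiv:2207.13844
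\bibitem{GGW} \textsc{S. Gan, S. Guo and H. Wang}: \emph{A restricted projection problem for fractal sets in $\R^n$}, arXiv:2211.09508
\bibitem{JP} \textsc{H. Joyce and D. Preiss}: \emph{On the existence of subsets of finite positive packing measure}, Mathematika \textbf{42} (1995), pp. 15--24
\bibitem{KOV} \textsc{A. K\"aenm\"aki, T. Orponen and L. Venieri}: \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859
\bibitem{Lo} \textsc{Y. Lou}: \emph{$p$-adic curved Kakeya sets, projection theorem and covering numbers}, arXiv:2609.22485
\bibitem{Lu} \textsc{A. Lubin}: \emph{Extensions of measures and the von Neumann selection theorem}, Proc. Amer. Math. Soc. \textbf{43} (1974), pp. 118--122
\bibitem{Ma} \textsc{P. Mattila}: \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015
\bibitem{Na} \textsc{A. Nadjimzadah}: \emph{Lifting curved Kakeya sets to linear Kakeya sets}, arXiv:2609.06299
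\bibitem{OA} \textsc{OpenAI}: manuscript proving Sogge's local smoothing conjecture in all dimensions, 2026; presented in \cite{Wa}
\bibitem{Or} \textsc{T. Orponen}: \emph{On the packing dimension and category of exceptional sets of orthogonal projections}, arXiv:1204.2121
\bibitem{PYZ} \textsc{M. Pramanik, T. Yang and J. Zahl}: \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$}, arXiv:2207.02259
\bibitem{Ta} \textsc{T. Tao}: \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999), pp. 363--375
\bibitem{Wa} \textsc{X. Wang}: \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274
\end{thebibliography}

\end{document}
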